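\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\F}{\mathbf{F}}

\begin{document}
\title[Harmonic polynomials and simple modules]{Harmonic polynomials and some simple modules for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Arslan and Sin on the structure of certain Weyl modules for classical groups. Their three principal families are handled together by one identity for the Laplacian, which also exhibits the radicals explicitly. The $p$-ranks of the associated orthogonal and Hermitian geometries follow.
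\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected classical group over an algebraically closed field $k$ of characteristic $p>0$, and let $\omega_1$ be the highest weight of its standard module $V$. This paper concerns the induced modules $H^0(\lambda)$ and their simple socles $L(\lambda)$ for the following weights.
\begin{enumerate}
\item[(B)] Type $B_\ell$, $\ell\geq2$: $\lambda=r\omega_1$ with $0\leq r<p$.
\item[(D)] Type $D_\ell$, $\ell\geq2$: $\lambda=r\omega_1$ with $0\leq r<p$.
\item[(A)] Type $A_\ell$, $\ell\geq2$: $\lambda=r(\omega_1+\omega_\ell)$ with $0\leq r<p$.
\item[(A$'$)] Type $A_\ell$, $\ell\geq4$: $\lambda=\omega_2+\omega_{\ell-1}$.
\item[(A$''$)] Type $A_4$: $\lambda=r(\omega_2+\omega_3)$ with $r=p-2$ or $p-1$.
\end{enumerate}
In type $A_\ell$, the weight $\omega_i$ is the highest weight of $\wedge^iV$.

The structure of these modules was found by Arslan and Sin \cite{AS}. (They omit $D_2$ and $A_2$, which need no extra work here.) They evaluate the Jantzen Sum Formula root by root, separately in each case. In the first four cases this gives only bounds on the multiplicities, which are then determined with good filtrations. Our purpose is to give a simpler proof.

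\subsection{Statements of results}
In cases (B), (D) and (A) our tool is the Laplacian $\Delta$ of an invariant quadratic form $Q$. The Weyl module is a space of harmonic polynomials, and its radical consists of those divisible by $Q$. We find these by extracting the highest power of $Q$ and applying $\Delta$ once. The argument uses no Sum Formula, good filtrations or extension groups, and it is the same in all three cases. To state the result we use the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
 &\varpi&c&\text{parity of }m&d(r)\\ \hline
\text{(B)}&\omega_1&2\ell-1&\text{odd}&\binom{2\ell+r}{2\ell}-\binom{2\ell+r-2}{2\ell}\\
\text{(D)}&\omega_1&2\ell-2&\text{even}&\binom{2\ell+r-1}{2\ell-1}-\binom{2\ell+r-3}{2\ell-1}\\
\text{(A)}&\omega_1+\omega_\ell&\ell&\text{either}&\binom{\ell+r}{\ell}^2-\binom{\ell+r-1}{\ell}^2
\end{array}
\]
Call an integer $m$ \emph{admissible for $r$} if it has the indicated parity and
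\[
r+c\leq mp\leq 2r+c-1.
\]

\begin{theorem}[{\cite[Theorems 1.1--1.3]{AS}}]\label{main}
Let $0\leq r<p$. In cases \textup{(D)} and \textup{(A)}, and in case \textup{(B)} with $p$ odd, the following hold.
\begin{enumerate}
\item[(a)] If no integer is admissible for $r$, then $H^0(r\varpi)$ is simple, of dimension $d(r)$.
\item[(b)] If $m$ is admissible for $r$, then it is unique. With $r_1=mp-c-r$, the module $H^0(r_1\varpi)$ is simple, and
\[
H^0(r\varpi)/L(r\varpi)\cong H^0(r_1\varpi),\qquad \dim L(r\varpi)=d(r)-d(r_1).
\]
\end{enumerate}
In case \textup{(B)} with $p=2$ we have instead:
\begin{enumerate}
\item[(c)] $H^0(0)=k$, $H^0(\omega_1)/L(\omega_1)\cong k$ and $\dim L(\omega_1)=2\ell$.
\end{enumerate}
\end{theorem}

Case (A$'$) is reduced in the same way to finding the radical of a bilinear form, and this amounts to solving two linear equations.

\begin{theorem}[{\cite[Theorem 1.4]{AS}}]\label{wedge}
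Let $G$ be of type $A_\ell$, $\ell\geq4$. Put $\lambda=\omega_2+\omega_{\ell-1}$, $\theta=\omega_1+\omega_\ell$ and $d'=\frac14(\ell+1)^2(\ell^2-4)$. Then $H^0(\lambda)/L(\lambda)$ and $\dim L(\lambda)$ are as follows, where $V(\theta)$ is the Weyl module.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
p>2&p=2&H^0(\lambda)/L(\lambda)&\dim L(\lambda)\\ \hline
\ell\equiv0\bmod p&\ell\equiv0\bmod4&k&d'-1\\
\ell\equiv1\bmod p&\ell\equiv1\bmod4&V(\theta)&d'-\ell(\ell+2)\\
\text{other }\ell&\ell\equiv2\bmod4&0&d'\\
 &\ell\equiv3\bmod4&L(\theta)&d'-\ell(\ell+2)+1
\end{array}
\]
If $p>2$ and $\ell\equiv1\bmod p$, then $V(\theta)\cong H^0(\theta)$ is simple.
\end{theorem}

Case (A$''$) with $p$ odd is the one place where we keep the Sum Formula. There we only replace the inspection of the individual roots by a single observation.

\begin{theorem}[{\cite[Theorem 1.5]{AS}}]\label{four}
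Let $G$ be of type $A_4$, and put
\begin{gather*}
\mu_0=(p-2)(\omega_1+\omega_4),\qquad \mu_1=(p-2)(\omega_2+\omega_3),\\
\mu_2=(p-1)(\omega_2+\omega_3).
\end{gather*}
\begin{enumerate}
\item[(a)] If $p=2$, then $H^0(\mu_2)/L(\mu_2)\cong k$ and $\dim L(\mu_2)=74$.
\item[(b)] If $p>2$, then $H^0(\mu_0)$ is simple and $H^0(\mu_i)/L(\mu_i)\cong L(\mu_{i-1})$ for $i=1,2$. The dimension of $L(\mu_2)$ is
\[
\frac{p(p+1)}{32}\binom{2p+2}{3}^2-\frac{p(p-1)}{32}\binom{2p}{3}^2+\frac p2\binom{p+1}{3}^2.
\]
\end{enumerate}
\end{theorem}

\subsection{Applications}\label{applications}
These dimensions answer a question on $p$-ranks which goes back to Blokhuis and Moorhouse \cite{BM} and Moorhouse \cite{Mo}. Let $q=p^t$ and $n\geq4$, and let $P$ be one of the following sets, with the associated group $G$ and weight $\varpi$.
\begin{enumerate}
\item[(i)] The singular $1$-spaces of a nondegenerate quadratic form on $\F_q^n$, with $G=\mathrm{Spin}_n$ and $\varpi=\omega_1$.
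\item[(ii)] The isotropic $1$-spaces of a nondegenerate Hermitian form on $\F_{q^2}^n$, with $G=\mathrm{SL}_n$ and $\varpi=\omega_1+\omega_{n-1}$.
\item[(iii)] The totally isotropic $2$-spaces of such a form on $\F_{q^2}^5$, with $G=\mathrm{SL}_5$ and $\varpi=\omega_2+\omega_3$. These are the points of the dual Hermitian quadrangle.
\end{enumerate}
Elements $x,y\in P$ are \emph{opposite} if $x\cap y^\perp=0$. The incidence matrix $A_{11}$ of points and polar hyperplanes has $(x,y)$ entry $0$ if $x$ and $y$ are opposite, and $1$ otherwise.

\begin{theorem}[{\cite[\S11]{AS}}]\label{prank}
$\rank_pA_{11}=1+\bigl(\dim L((p-1)\varpi)\bigr)^t$.
\end{theorem}

\begin{remark}
Our references to \cite{AS} are to the version of August 2009, in which two statements need correction. The last formula of Theorem 1.4(h) there has a superfluous factor $\ell+3$. In Theorem 1.6(b) the integer $u$ is our $m-1$, so its parity should be opposite to that of $n$. For example, if $n=6$ and $p=3$, then $u=1$ and $\dim L(2\omega_1)=19$.
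\end{remark}

The ingredients of our proof have a long history. The description of the radical of a Weyl module by a bilinear form is due to Wong \cite{Wo} and Jantzen (see \cite[II.8.17]{Ja}). The differentiation pairing and the commutation rule for $\Delta$ and $Q$ belong to the classical theory of spherical harmonics (see \cite{Ho}). Extracting a power of $Q$ is a familiar way to show that in characteristic zero no nonzero multiple of $Q$ is harmonic.

The closest analogue of our argument is the work of Coulembier \cite{Co} on $\mathfrak{osp}(m|2n)$ in characteristic zero. There the maximal submodule of a reducible space of harmonics is a power of the quadratic form times another space of harmonics, just as in Lemma~\ref{key} below. Ichino and Prasanna \cite{IP} have recently used integral harmonic polynomials for the weights $r(\omega_1+\omega_\ell)$; they obtain the instance $r=p-\ell$ of case (A) from the Sum Formula \cite[Lemma 5.2]{IP}. According to \cite{AS}, Theorem~\ref{wedge} is contained in the 1992 thesis of Adamovich. The tensor product of exterior powers which we use for it appears, with its symmetric form, in Korhonen \cite[\S5.2]{Ko}. Our derivation of Theorem~\ref{prank} follows Sin's idea \cite{Si} of working with the oppositeness relation.

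\section{Weyl modules}
Our notation is that of \cite{Ja}. Thus $T$ is a maximal torus, $B\supset T$ is the Borel subgroup of the negative roots, and for dominant $\lambda$
\[
H^0(\lambda)=\{\phi\in k[G]\mid \phi(gb)=\lambda(b)^{-1}\phi(g)\text{ for all }g\in G,\ b\in B\}.
\]
The $\lambda$-weight space of $H^0(\lambda)$ is one-dimensional and generates the unique simple submodule $L(\lambda)$. The Weyl module $V(\lambda)$ is generated by its $\lambda$-weight space and has a unique maximal submodule $\rad V(\lambda)$. (See \cite[II.2]{Ja}.) Every weight in our list satisfies $-w_0\lambda=\lambda$, where $w_0$ is the longest element of the Weyl group. For such weights $V(\lambda)=H^0(\lambda)^*$.

\subsection{Dimensions}
The dimension of $H^0(\lambda)$ is given by Weyl's formula in every characteristic \cite[II.5.11]{Ja}. For $\lambda=r\varpi$ the formula yields $\frac{2r+c}{c}\binom{r+c-1}{r}$ in cases (B) and (D), and $\frac{2r+c}{c}\binom{r+c-1}{r}^2$ in case (A). These are the numbers $d(r)$. In case (A$'$) it yields $d'=\binom{\ell+1}{2}^2-(\ell+1)^2$.

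\subsection{Invariant forms}
\begin{lemma}\label{form}
Let $\lambda=-w_0\lambda$ be dominant. Let $M$ be a finite-dimensional $G$-module with a nondegenerate invariant symmetric bilinear form, in which the weight $\lambda$ has multiplicity one. Suppose that $M/N\cong H^0(\lambda)$. Then $N^\perp\cong V(\lambda)$, its image in $M/N$ is $L(\lambda)$, and
\[
H^0(\lambda)/L(\lambda)\cong(N\cap N^\perp)^*.
\]
\end{lemma}
\begin{proof}
We have $N^\perp\cong(M/N)^*\cong V(\lambda)$. So $N^\perp$ is generated by the $\lambda$-weight space of $M$. Its image in $M/N$ is then generated by the $\lambda$-weight space of $H^0(\lambda)$, and so equals $L(\lambda)$. The quotient by this image is $M/(N+N^\perp)$, which is dual to $N^\perp\cap N$.
\end{proof}

\section{Computations for $B_\ell$, $D_\ell$ and $A_\ell$}\label{harmonic}
Let $U=V$ in cases (B) and (D), and let $U=V\oplus V^*$ in case (A). In suitable coordinates on $U$, the group $G$ preserves the irreducible quadratic form
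\[
Q=\sum_ix_iy_i\ \ (+\,z^2),
\]
where $z$ occurs only in case (B). In case (A) the $x_i$ and $y_i$ are dual coordinates on $V$ and $V^*$.

In cases (B) and (D), let $M_r\subset k[U]$ be the space of homogeneous polynomials of degree $r$, and put $e=2$. In case (A), let $M_r$ be the space of polynomials of bidegree $(r,r)$ in $x$ and $y$, and put $e=1$. Thus $Q\in M_e$, the elements of $M_r$ have total degree $2r/e$, and
\begin{equation}\label{kappa}
\kappa:=\tfrac12\dim U=1+c/e.
\end{equation}
We set $M_r=0$ for $r<0$.

\subsection{The induced module}
The following description is standard.

\begin{lemma}\label{model}
$M_r/QM_{r-e}\cong H^0(r\varpi)$.
\end{lemma}
\begin{proof}
Let $v\in U$ be a lowest weight vector of $V$ or, in case (A), a pair of lowest weight vectors of $V$ and $V^*$. For $f\in M_r$ and $b\in B$ we have $f(gbv)=\varpi(b)^{-r}f(gv)$. Hence $f\mapsto(g\mapsto f(gv))$ is a $G$-map $M_r\to H^0(r\varpi)$.

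The orbit $Gv$ consists of all nonzero vectors with $Q=0$ or, in case (A), of all those with both components nonzero. It is therefore dense in the cone $Q=0$, so the kernel is $QM_{r-e}$. The map is onto because $\dim M_r-\dim M_{r-e}=d(r)$.
\end{proof}

This already gives Theorem~\ref{main}(c). In case (B) with $p=2$, the span of the $x_i$ and $y_i$ is a submodule of $H^0(\omega_1)=M_1$, since it is the annihilator of the radical of the polar form of $Q$. Its $2\ell$ weights are distinct and form the Weyl group orbit of $\omega_1$. So it is $L(\omega_1)$, and the quotient is $k$. \emph{From now on $p$ is odd in case \textup{(B)}.} Then $\kappa$ has a meaning in $k$ in all three cases.

\subsection{The Weyl module}
The polar form of $Q$ is now nondegenerate. It identifies $U^*$ with $U$, and hence gives a $G$-equivariant algebra homomorphism $f\mapsto f(\partial)$ from polynomials to differential operators:
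\[
x_i\mapsto\partial_{y_i},\qquad y_i\mapsto\partial_{x_i},\qquad z\mapsto\tfrac12\partial_z.
\]
Define
\[
\Delta=Q(\partial)=\sum_i\partial_{x_i}\partial_{y_i}\ \ (+\tfrac14\partial_z^2),
\qquad H_r=\{f\in M_r\mid\Delta f=0\}.
\]
The formula $(f,g)=f(\partial)g$ defines an invariant bilinear form on $M_r$. In multi-index notation, $x^\alpha y^\beta z^\gamma$ is orthogonal to every monomial except $x^\beta y^\alpha z^\gamma$, with which its product is $2^{-\gamma}\alpha!\,\beta!\,\gamma!$. So the form is symmetric, and it is nondegenerate for $r<p$, since no exponent exceeds $r$.

Let $r<p$. From $(Qf,g)=(f,\Delta g)$ we get $(QM_{r-e})^\perp=H_r$. The highest weight $r\varpi$ of $M_r$ has multiplicity one, so Lemmas~\ref{form} and~\ref{model} give
\begin{equation}\label{reduction}
H_r\cong V(r\varpi),\qquad H^0(r\varpi)/L(r\varpi)\cong(H_r\cap QM_{r-e})^*.
\end{equation}

\subsection{The radical}
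\begin{lemma}\label{key}
Let $0\leq r<p$. At most one integer $m$ is admissible for $r$. If there is none, then $H_r\cap QM_{r-e}=0$. If there is one, and $r_1=mp-c-r$, then
\[
H_r\cap QM_{r-e}=Q^{(r-r_1)/e}H_{r_1}.
\]
\end{lemma}
\begin{proof}
The interval allowed for $mp$ contains $r<p$ integers, so $m$ is unique.

For homogeneous $g$, the product rule and Euler's identity give
\[
\Delta(Qg)=Q\Delta g+(\kappa+\deg g)g.
\]
Let $r=s+ej$ with $s\geq0$ and $j\geq1$, and let $g\in M_s$. Applying this rule $j$ times, we obtain
\begin{equation}\label{laplace}
\Delta(Q^jg)=Q^j\Delta g+j\,a_s\,Q^{j-1}g,
\end{equation}
where, by \eqref{kappa},
\[
a_s=\kappa+\frac{2s}{e}+j-1=\frac{r+s+c}{e}.
\]
Here $j\neq0$ in $k$, since $1\leq j\leq r<p$.

The number $a_s$ is an integer in cases (D) and (A), and half an odd integer in case (B). So it vanishes in $k$ exactly when $r+s+c=mp$ with $m$ of the prescribed parity. Conversely, that parity forces $mp-c-r\equiv r\pmod e$, and the inequalities defining admissibility say that $0\leq mp-c-r<r$. Thus some $a_s$ vanishes if and only if an admissible $m$ exists, and then $s=r_1$.

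Now let $0\neq f\in H_r\cap QM_{r-e}$. Write $f=Q^jg$, where $j\geq1$ and $g\in M_s$ is not divisible by $Q$. By \eqref{laplace},
\[
j\,a_s\,g=-Q\Delta g.
\]
Since $Q$ does not divide $g$, we have $a_s=0$ in $k$, and hence $\Delta g=0$. So $m$ exists, $s=r_1$ and $f\in Q^jH_{r_1}$. Conversely, if $m$ exists and $j=(r-r_1)/e$, then \eqref{laplace} shows that $\Delta$ annihilates $Q^jH_{r_1}$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Part (a) follows from \eqref{reduction} and Lemma~\ref{key}. Multiplication by $Q$ is an injective $G$-map, so in (b) the same two statements give
\[
H^0(r\varpi)/L(r\varpi)\cong H_{r_1}^*\cong H^0(r_1\varpi),
\]
and the dimension formula follows. If some $m'$ were admissible for $r_1$, then $r_2=m'p-c-r_1$ would satisfy $r_2\equiv r\pmod p$ and $0\leq r_2<r_1<r<p$, which is impossible. So $H^0(r_1\varpi)$ is simple by (a). \qed

\section{Computations for $A_\ell$, $\lambda=\omega_2+\omega_{\ell-1}$}
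In this section we prove Theorem~\ref{wedge}. Let $n=\ell+1$. In case (A) of \S\ref{harmonic} we have $M_1\cong\End(V)$, with $Q$ corresponding to $1_V$ and $\Delta$ to the trace. Thus $H^0(\theta)\cong\End(V)/k1_V$, and $L(\theta)$ is the image of the endomorphisms of trace zero.

\subsection{The induced module}
Let $M=\End(\wedge^2V)$, with its trace form and its identity element $I$. The weight $\lambda$ has multiplicity one in $M$. For $X\in\End(V)$ define $\widehat X\in M$ by $\widehat X(u\wedge v)=Xu\wedge v+u\wedge Xv$, and consider the submodule
\[
N=\{\widehat X+aI\mid X\in\End(V),\ a\in k\}.
\]
Every off-diagonal entry of $X$ occurs, up to sign, as an off-diagonal entry of $\widehat X$. So if $\widehat X+aI=0$, then $X$ is diagonal and $X_{ii}+X_{jj}=-a$ for all $i\neq j$. It follows that the kernel of $(X,a)\mapsto\widehat X+aI$ is spanned by $(1_V,-2)$, and $\dim N=n^2$.

For any dominant $\mu$ and $\nu$, multiplication $H^0(\mu)\otimes H^0(\nu)\to H^0(\mu+\nu)$ is surjective (\cite{RR}, \cite[II.14.20]{Ja}). Since $M\cong H^0(\omega_2)\otimes H^0(\omega_{\ell-1})$, we get a surjection $M\to H^0(\lambda)$, with kernel of dimension $\binom n2^2-d'=n^2$. The image of $N$ is zero, because $\lambda$ is not a weight of $N$. Hence $M/N\cong H^0(\lambda)$. By Lemma~\ref{form}, it remains to find $R=N\cap N^\perp$.

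\subsection{The radical}
We have $\tr\widehat X=(n-1)\tr X$ and
\[
\tr(\widehat X\widehat Y)=(n-2)\tr(XY)+\tr X\tr Y.
\]
(These are identities over the integers. They may be checked in characteristic zero with the projection $\frac12(1-\tau)$ of $V\otimes V$ onto $\wedge^2V$, where $\tau$ interchanges the factors.) Pairing with every $\widehat Y$ and with $I$, we see that $\widehat X+aI\in R$ if and only if
\begin{align}
(n-2)X+\bigl(\tr X+(n-1)a\bigr)1_V&=0,\label{lin1}\\
(n-1)\tr X+\tbinom n2a&=0.\label{lin2}
\end{align}

Suppose that $\ell\not\equiv1\pmod p$. Then \eqref{lin1} makes $X$ scalar, so $R\subseteq kI$. Moreover $I\in R$ exactly when $p$ divides both $n-1$ and $\binom n2$. This means $p\mid\ell$ if $p$ is odd, and $4\mid\ell$ if $p=2$.

Suppose that $\ell\equiv1\pmod p$. Then \eqref{lin1} says $a=-\tr X$. The elements $\widehat X-(\tr X)I$ form a copy of $\End(V)/k1_V\cong H^0(\theta)$, and on them \eqref{lin2} reads $(1-\binom n2)\tr X=0$. If $p$ is odd or $\ell\equiv1\pmod4$, this is no condition, so $R\cong H^0(\theta)$. If $p=2$ and $\ell\equiv3\pmod4$, it says $\tr X=0$, so $R\cong L(\theta)$, of dimension $n^2-2$.

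Taking duals gives the table in Theorem~\ref{wedge}. The last assertion of that theorem is Theorem~\ref{main}(a) with $r=1$, since in that case $p\nmid\ell+1$. \qed

\section{Further computations for $A_4$}
Theorem~\ref{four}(a) is the case $\ell=4$, $p=2$ of Theorem~\ref{wedge}. Let $p$ be odd. As in \cite[\S10]{AS}, we use the Sum Formula \cite[II.8.19]{Ja}: there is a descending filtration of $V(\mu)$ with $V(\mu)^1=\rad V(\mu)$ and
\[
\Sigma(\mu):=\sum_{i>0}\Ch V(\mu)^i
=-\sum_{\alpha>0}\ \sum_{0<mp<\langle\mu+\rho,\alpha^\vee\rangle}v_p(mp)\,[\mu+\rho-mp\alpha].
\]
Here $v_p$ is the $p$-adic valuation and $\rho=(2,1,0,-1,-2)$. The symbol $[\nu]$ is alternating in the five coordinates of $\nu$, and equals $\Ch V(\nu-\rho)$ when they are strictly decreasing.

The coordinates of $\mu_i+\rho$ are $p,0,-p,a,-a$ in some order, where $a=1$, $p-1$, $p+1$ for $i=0,1,2$ respectively. Each term of $\Sigma(\mu_i)$ moves two coordinates to positions strictly between them, without changing their residues modulo $p$. If just one of $p,0,-p$ is moved, it lands on another of these three. If two of them are moved, both land on $0$. Either way the term vanishes, so only the pair $a,-a$ contributes. Writing $\chi_i=\Ch V(\mu_i)$, we get
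\begin{align*}
\Sigma(\mu_0)&=0,\\
\Sigma(\mu_1)&=-[p,-1,0,1,-p]=\chi_0,\\
\Sigma(\mu_2)&=-[1,p,0,-p,-1]-[1-p,p,0,-p,p-1]=\chi_1-\chi_0.
\end{align*}
These show in turn that $V(\mu_0)$ is simple, that $\rad V(\mu_1)\cong L(\mu_0)$, and that $\rad V(\mu_2)\cong L(\mu_1)$. Dualizing gives the module structures in Theorem~\ref{four}(b). Weyl's formula gives $\dim V(\mu_i)=p^3a^3(p^2-a^2)^2/72$, and the alternating sum of these three numbers is the stated dimension. \qed

\section{$p$-ranks of incidence matrices}
Finally we prove Theorem~\ref{prank}, using the notation of \S\ref{applications}. Let $G(q)\subset G$ be the finite spin or special unitary group of the form. It is transitive on $P$. Choose $T$ and $B$ stable under the Frobenius map defining $G(q)$, and let $x_0\in P$ be the element fixed by the Borel subgroup opposite to $B$.

Let $L=L((q-1)\varpi)$. By Steinberg's restriction and tensor product theorems (\cite[13.3]{St2}, \cite[Theorem 1.1]{St}), $L$ is simple for $G(q)$ and is a tensor product of $t$ Frobenius twists of $L((p-1)\varpi)$. So we must show that $\rank_pA_{11}=1+\dim L$.

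Let $v\in L$ be a highest weight vector. An element $g\in G(q)$ fixing $x_0$ also fixes $x_0^\perp$, so it lies in the parabolic subgroup stabilizing $kv$. It multiplies $v$ by $\varpi(g)^{q-1}$, where $\varpi(g)$ is the determinant of $g$ on $x_0$ in (i), and the norm of that determinant in (ii) and (iii). As $\varpi(g)\in\F_q^\times$, we have $gv=v$. We may therefore define vectors $v_x$, for $x\in P$, by $v_{gx_0}=gv$. They span $L$, by simplicity. The self-dual module $L$ has a nondegenerate invariant bilinear form, and the matrix of the products $(v_x,v_y)$ has rank $\dim L$.

By the Bruhat decomposition of $G(q)$, every pair in $P\times P$ is conjugate to a pair $(x_0,wx_0)$ with $w\in G(q)$ normalizing $T$. Among the subspaces $wx_0$, which are spanned by weight vectors, only $w_0x_0$ is opposite to $x_0$. It is also the only one for which $wv$ has weight $-(q-1)\varpi$, that is, for which $(v,wv)\neq0$. So the matrix of the $(v_x,v_y)$ is a nonzero multiple of $C=J-A_{11}$, where $J$ is the all-one matrix. Hence $\rank_pC=\dim L$.

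We have $|P|\equiv1\pmod p$, and the number of elements opposite to a given one is $q^{n-2}$, $q^{2n-3}$ or $q^8$ in the three cases. Thus $J^2=J$ and $JC=CJ=0$ over $k$, and
\[
\rank_pA_{11}=\rank_p(J-C)=\rank_pJ+\rank_pC=1+\dim L.
\]
This proves Theorem~\ref{prank}. \qed

\end{document}
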